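\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\triangleleft}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Optimal Mechanisms under Unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize optimal mechanisms when agents differ in both information and awareness. Assuming quasi-linear utilities and independent private values, we allow every finite communication protocol that pools awareness and satisfies ex-post participation constraints. We prove a revelation principle: it suffices to raise awareness privately and in steps, and incentives are needed only at an agent's last surprise and against concealment by agents who are never surprised. For every prior over awareness, the optimal mechanism solves a sequential disclosure problem with virtual valuations. For auctions, procurement, and public projects we find it explicitly whenever no agent alone holds the pooled awareness. It is Myerson's rule, with each virtual value conditioned on everything except one adaptively chosen contingency. We also implement efficiently in conditional dominant strategies with expected rents that stay bounded as projects grow more complex. Efficient bilateral trade of a complex good then runs a surplus, whereas announcing all awareness at once forces a deficit of the same order.
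\end{abstract}

\section{Introduction}

A designer who sells or procures a complex object faces agents who know things that she does not know. She also faces agents who have thought about different things. One contractor has considered the soil, another the permits, and neither realizes what he has left out. Pram and Schipper (2025) developed mechanism design for such asymmetric awareness. Their dynamic direct elaboration mechanisms collect reports, announce the pooled awareness, ask agents to elaborate, and implement an efficient outcome. They leave open the other central question of the theory: which mechanism is best for the designer? We answer this question in their model of payoff types, with independent types and under their requirement that awareness be pooled.

The answer bears on the practical issue behind their work, namely whether complex projects should be auctioned or negotiated. The optimal mechanism resembles a negotiation. The designer takes each agent through the contingencies privately, one at a time, and chooses the next topic in light of the answers so far. The reason is simple. An unaware agent regards each new contingency as the last one. He answers truthfully if this is optimal in the problem he currently perceives, and he does not foresee that his answer will set his price in a richer problem. Only his last answer must be paid for.

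There are three obstacles. The first is that the designer can choose whom to surprise, when, and by how much, so that announcing the pooled awareness at once entails a loss (Section~\ref{sec:failure}). Theorem~\ref{thm:rev} shows that every protocol can be replaced by a \emph{gradual elaboration mechanism}, in which incentive compatibility reduces to two families of linear constraints.

The second obstacle is concealment. An agent who already holds the pooled awareness can pretend to be less aware and give false early answers. Theorem~\ref{thm:dual} accounts for this under an arbitrary prior over awareness and arbitrary private values. It expresses the optimal payoff as a minimum, over multipliers, of the values of disclosure problems that have no incentive constraints.

The third obstacle is that an unaware designer has no prior over levels of awareness that she cannot conceive. Our main result, Theorem~\ref{thm:main}, removes the need for one in linear environments. It bounds the designer's payoff at each awareness profile by the value of an explicit dynamic program. It then characterizes the sets of profiles on which a single mechanism always attains the bound. One such set consists of all profiles at which awareness is \emph{dispersed}, meaning that no agent alone holds the pooled awareness. At these profiles the same rule is optimal whatever turns up, and it refers only to contingencies that have been raised. With a single awareness level, the theorem reduces to Myerson (1981).

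Finally, we return to efficiency. Theorem~\ref{thm:vcg} gives an efficient mechanism, in conditional dominant strategies and with ex-post participation, that leaves a surprised agent no more than his stake in one contingency. When there are many contingencies and agents notice them independently, awareness is dispersed with probability exponentially close to one. The designer then collects the expected surplus up to a constant per agent. In bilateral trade, this reverses the deficit of Myerson and Satterthwaite (1983).

Section~\ref{sec:model} presents the model. Section~\ref{sec:rev} proves the revelation principle. Sections~\ref{sec:opt} and~\ref{sec:auction} derive optimal mechanisms, and Section~\ref{sec:eff} treats efficiency and complex projects. Section~\ref{sec:disc} discusses the limits of the results.

\subsection{Related Literature}

We take the payoff type spaces, the idea of elaboration, and bounties that increase with awareness from Pram and Schipper (2025), who build on Heifetz, Meier, and Schipper (2006, 2013). They announce a revelation principle in a separate note, which we have not seen. Our version identifies the canonical class when awareness can be raised privately and in steps, and shows which constraints matter.

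Li and Schipper (2024) study a seller who raises bidders' awareness once, before a second price auction with entry fees. Francetich and Schipper (2024) study screening by an unaware principal, and Herweg and Schmidt (2020) study efficient procurement with design flaws. In Piermont (2023), an expert reveals new actions to a decision maker in rounds. There it is the more aware party who is given incentives to reveal gradually. Here the designer reveals gradually in order to screen the less aware.

The use of contract terms that an agent expects but never faces is familiar from Eliaz and Spiegler (2006). Our concealment constraints resemble the constraints of Severinov and Deneckere (2006), where strategic buyers can mimic nonstrategic ones. In Es\H{o} and Szentes (2007), buyers anticipate later information and earn rents only on what they know \emph{first}. Kr\"ahmer and Strausz (2015) show that ex-post participation constraints can remove the gains from sequential screening of such buyers. Under unawareness we find the reverse: sequential screening pays despite these constraints, and surprised agents earn rents only on what they learn \emph{last}.

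We use standard tools. These are the simulation argument of Myerson (1986), ironing (Myerson 1981; Elkind 2007 for finite types), the flow interpretation of multipliers of Cai, Devanur, and Weinberg (2016), and transfers of Groves (1973) normalized at the worst type, as in Makowski and Mezzetti (1994).

\section{Model}\label{sec:model}

\subsection{Payoff Types with Unawareness}

Awareness levels form a finite lattice $(L,\tle)$. We write $\tl$ for the strict order and let $L(k)=\{a: a\tle k\}$. There are agents $i=1,\dots,n$ with $n\ge2$, and a designer $0$ who also acts as the mediator. A single buyer is covered by adding an agent with no stake.

Agent $i$ has a finite set $T_i^k$ of payoff types for each $k\in L$. These sets are disjoint, and $\lambda(t_i)$ denotes the level of $t_i$. For $a\tle k$ there is a surjective projection $r_a:T_i^k\to T_i^a$, and projections commute. A type \emph{elaborates} its projections. Nature draws the types at the greatest level independently across agents and with full support. An agent with awareness $a$ perceives the projection of his type on $T_i^a$. Let $F_i(t_i)>0$ be the probability that his type projects to $t_i$, and let $F_i(t_i'\mid t_i)=F_i(t_i')/F_i(t_i)$ if $t_i'$ elaborates $t_i$.

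Independently of the types, nature selects an \emph{awareness profile} $\bl=(\ell_0,\dots,\ell_n)\in L^{n+1}$. Each participant observes only his or her own entry. The \emph{pooled level} is $\check\ell=\ell_0\vee\dots\vee\ell_n$. Agent $i\ge1$ is an \emph{expert} at $\bl$ if $\ell_i=\check\ell$. The profile is \emph{dispersed} if no agent is an expert. The designer herself may hold the pooled awareness at a dispersed profile.

At level $k$ the available outcomes form a subset $X^k$ of a finite set $X$. If the outcome is $x$ and the agents pay $p_1,\dots,p_n$, agent $i$ of type $t_i$ obtains $v_i(x,t_i)-p_i$ and the designer obtains $w^k(x)+\sum_ip_i$. Every $X^k$ contains a null outcome $\varnothing$ of value zero to everyone. We let
\[
B_i(k)=\max\bigl\{|v_i(x,t)-v_i(x,t')| : x\in\textstyle\bigcup_{a\tle k}X^a,\ \lambda(t),\lambda(t')\tle k\bigr\}.
\]
This bound is nondecreasing in $k$.

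\subsection{Failure of Direct Elaboration Mechanisms}\label{sec:failure}

\noindent\textbf{Example 1.} A seller is aware of contingencies $1,2,3$, and a buyer is aware of none. Each contingency $g$ that he considers adds $y_g$ to his value. The $y_g$ are independent, with
\[
\Pr(y_1=4)=\tfrac12,\qquad \Pr(y_2=1)=\tfrac12,\qquad \Pr(y_3=1)=\tfrac34,
\]
and $y_g=0$ otherwise. His expected value at the pooled level is $52/16$.

If the seller announces all three contingencies at once, she faces a standard monopoly problem. The best price is $5$ and yields $35/16$.

Suppose instead that she mentions only contingency $1$ and asks for $y_1$. The buyer believes that nothing else exists. If the mechanism he perceives is incentive compatible, he answers truthfully. She can repeat this with a second contingency. She then mentions the third and posts a price that depends on the first two answers. If $y_1=4$, she saves contingency $2$ for last and charges $4+y_3$. If $y_1=0$, she saves contingency $3$ for last and charges $1+y_2$. Her revenue is $\frac12\cdot\frac{19}{4}+\frac12\cdot\frac98=47/16$. \hfill$\Box$

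\subsection{Mechanisms}

A \emph{mechanism} has finitely many messages, each with a level in $L$, and a bounded number of rounds. In each round the mediator either sends a message to one agent and receives his reply, or stops and chooses an outcome and payments. Her choice may depend on $\ell_0$, on all past exchanges, and on a lottery. An agent observes only his own exchanges, and these may restrict his set of replies. Participants can send only messages whose level is at most their current awareness. A message of level $b$ raises the recipient's awareness from $a$ to $a\vee b$. We say that an agent is \emph{surprised} when his awareness strictly increases. Public announcements and simultaneous reports can be reproduced by approaching the agents in turn, so dynamic direct elaboration mechanisms are included.

An information set $h$ of an agent consists of his initial awareness, his exchanges so far, and his currently perceived type. This includes the initial information sets, before any message. Let $\lambda(h)$ be his awareness at $h$. A strategy assigns a possibly random reply to each information set at which he must reply. At $h$ he can conceive only of profiles in $L(\lambda(h))^{n+1}$. At those profiles nobody can surprise him again.

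\begin{definition}\label{def:eq}
A strategy profile $\sigma$ is an \emph{equilibrium} if the following holds for every agent $i$ and every information set $h$ of $i$ that $\sigma$ reaches with positive probability at some awareness profile.
\begin{itemize}
\item[(E1)] $\sigma$ reaches $h$ with positive probability at some profile in $L(\lambda(h))^{n+1}$.
\item[(E2)] At every such profile, $\sigma_i$ maximizes the expected utility of $i$'s perceived type, conditional on $h$, among all continuation strategies.
\end{itemize}
\end{definition}

Condition (E1) says that an agent can always explain what he has seen within his own awareness. Condition (E2) is Bayesian about payoff types and belief-free about awareness. This avoids choosing a rule for revising beliefs about awareness after a surprise. We return to Bayesian beliefs about awareness in Section~\ref{sec:auction}.

\begin{definition}
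A mechanism with an equilibrium is \emph{feasible} if, at every awareness profile and with probability one, all agents end with awareness $\check\ell$, the outcome lies in $X^{\check\ell}$, and each agent's utility at level $\check\ell$ is nonnegative.
\end{definition}

The plays that an agent anticipates along the way are plays at other awareness profiles. Hence he never anticipates a loss either. We write $\Pi(\bl)$ for the designer's expected payoff at $\bl$.

\section{A Revelation Principle}\label{sec:rev}

\begin{definition}[Gradual Elaboration Mechanism]\leavevmode
\begin{itemize}
\item[] \emph{Stage 1:} Each agent reports a type. The levels of the reports and $\ell_0$ form the reported profile. Let $k$ be its pooled level.
\item[] \emph{Later stages:} The mediator picks an agent $i$ whose latest report has a level $a\tl k$, and a level $b$ with $a\tl b\tle k$. She announces $b$ to him alone. He must report an elaboration in $T_i^b$ of his latest report.
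\item[] \emph{Stop:} When all latest reports have level $k$, she chooses an outcome in $X^k$ and payments.
\end{itemize}
\end{definition}

Her choices may be random and may depend on $\ell_0$ and all reports. We call her rule for announcements and outcomes a \emph{policy}. The \emph{null policy} picks each admissible pair $(i,b)$ with equal probability and ends with $\varnothing$.

A \emph{record} of $i$ at $\bl$ is a sequence of types with strictly increasing levels from $\ell_i$ to $\check\ell$, each elaborating the one before. An expert's record has one entry. A \emph{node} $e=(i,\bl,\omega)$ consists of an agent, a profile, and a record. Let $t(e)$ be the last entry of $\omega$.

Suppose that the others are truthful at $\bl$ and that $i$ reports the entries of $\omega$ as long as the announcements match their levels. Let $A_e$ be the event that they all match. Define
\[
q(x;e)=\Pr(A_e\text{ and outcome }x),\qquad u(t;e)=\E\bigl[(v_i(x,t)-p_i)\mathbf 1_{A_e}\bigr],\qquad U(e)=u(t(e);e).
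\]
Then
\begin{equation}\label{eq:u}
u(t;e)=U(e)+\sum_xq(x;e)\bigl[v_i(x,t)-v_i(x,t(e))\bigr].
\end{equation}
By independence, truthful play at $\bl$ produces record $\omega$ and outcome $x$ with probability $F_i(t(e))\,q(x;e)$.

An \emph{impersonation} $d$ of level $a$ consists of a first report in $T_i^a$ and a rule that answers each later announcement as a function of the announcements so far. Given $\bl$, let $E(d)$ be the set of nodes of $i$ at $(a,\bl_{-i})$ whose records follow $d$. We consider three conditions.
\begin{itemize}
\item[(S)] \emph{Last surprise.} $U(e)\ge u(t(e);e')$ whenever $e$ and $e'$ differ only in the last entry of the record.
\item[(C)] \emph{Concealment.} $U(e)\ge\sum_{e'\in E(d)}u(t(e);e')$ whenever $e=(i,\bl,\omega)$, agent $i$ is an expert at $\bl$, and $d$ has a level $a\tl\ell_i$.
\item[(P)] \emph{Plausibility.} If a sequence of reports by $i$ followed by the announcement $b$ occurs with positive probability at some profile, then it does so at a profile with pooled level $b$.
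\end{itemize}

\begin{theorem}\label{thm:rev}
\emph{(a)} Truth-telling is an equilibrium of a gradual elaboration mechanism if and only if \emph{(S)}, \emph{(C)}, and \emph{(P)} hold.

\emph{(b)} For every feasible mechanism there is a gradual elaboration mechanism in which truth-telling is an equilibrium and which, for all awareness profiles and types, has the same distribution of outcomes, payments, and paths of each agent's awareness.
\end{theorem}

\begin{proof}
(a) Condition (P) restates (E1). Consider (E2) after an announcement $b$. Every profile that the agent can conceive and that is consistent with the announcement has pooled level $b$. So he regards the pending report as his last, and he can deviate only to another elaboration of his previous report. The probability of $A_e$ does not depend on this report. Dividing by it shows that (E2) at these information sets is (S) for records with at least two entries. Instances of (S) with $\Pr(A_e)=0$ are trivial.

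At an initial information set, the agent is an expert at every profile he can conceive. He can report another type at his own level, which gives (S) for records with one entry. Or he can start at a lower level, which gives (C). Random deviations are averages of these.

(b) Let $\sigma$ be the given equilibrium. After Stage 1, the new mediator privately simulates the given mechanism, with a copy of each agent $i$ that plays $\sigma_i$ and starts from $i$'s report. Whenever a simulated message raises the awareness of a copy to $b$, she announces $b$ to the real agent and hands his report to the copy. She implements the simulated outcome and payments. All simulated messages have levels at most the reported pooled level, so she is able to do this. Any admissible reports are truthful for some types of positive probability, so every copy ends at the pooled level. Truthful play clearly reproduces the given distribution. It remains to check the three conditions.

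For (S), let $e=(i,\bl,\omega)$ have at least two entries, and let $e'$ differ from it in the last one. The event $A_e$ is a disjoint union of events of the following form: the copy reaches an information set $h$ at which its awareness has just risen to $\check\ell$, along the levels of $\omega$. Let $h'$ be $h$ with $t(e)$ replaced by $t(e')$. Before $h$, the copy's behavior depends only on the earlier entries of $\omega$. Hence $h$ under $e$ and $h'$ under $e'$ have the same probability and induce the same distribution over the types and histories of everyone else. In the given mechanism, the agent at $h$ can continue as $\sigma_i$ does from $h'$, since the same replies are available to him. By (E2) he does not gain. Multiplying by the probability of $h$ and summing over $h$ gives (S).

Now let $i$ be an expert at $\bl$. In the given mechanism he can run a copy himself, feed it any first report and any elaborations, and forward its replies. He can do so because his awareness is $\check\ell$. The other participants observe only messages, so his payoff equals the payoff from the same reports in the new mechanism. Condition (E2) at his initial information set therefore gives (C), as well as (S) for records with one entry.

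Finally, suppose that some reports followed by an announcement $b$ occur with positive probability. Then the copy reaches an information set $h$ with $\lambda(h)=b$ along these reports. By (E1), $h$ is also reached at a profile in $L(b)^{n+1}$, whose pooled level must be $b$. This gives (P).
\end{proof}

No constraint allows an agent who is going to be surprised to choose his early reports with a view to the final outcome. This is the source of the gain in Example 1.

\section{Optimal Mechanisms}\label{sec:opt}

Fix a prior $\mu$ over awareness profiles. Let $\OPT(\mu)$ be the supremum of $\sum_{\bl}\mu(\bl)\Pi(\bl)$ over feasible mechanisms.

Each instance $c$ of (S) or (C) has a \emph{source} node $e_c$ on its left side and a set $E_c$ of \emph{target} nodes on its right side. A \emph{flow} assigns a weight $\gamma_c\ge0$ to each instance such that, for every node $e=(i,\bl,\omega)$,
\begin{equation}\label{eq:flow}
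\sum_{c:\,e_c=e}\gamma_c\ \le\ \mu(\bl)F_i(t(e))+\sum_{c:\,e\in E_c}\gamma_c .
\end{equation}
A flow defines the virtual valuation
\[
\Psi_\gamma(x,e)=\mu(\bl)\,v_i(x,t(e))-\frac1{F_i(t(e))}\sum_{c:\,e\in E_c}\gamma_c\bigl[v_i(x,t(e_c))-v_i(x,t(e))\bigr].
\]
The \emph{disclosure problem} at $\bl$ is to choose a policy that maximizes
\[
\E\Bigl[\mu(\bl)\,w^{\check\ell}(x)+\sum_i\Psi_\gamma(x,e_i)\Bigr]
\]
when agents report truthfully, where $e_i$ is the node at which $i$ ends. It has no incentive constraints and is solved by backward induction. Let $R_\gamma(\bl)$ be its value.

\begin{theorem}\label{thm:dual}
For every prior $\mu$,
\[
\OPT(\mu)=\min_{\gamma\text{ a flow}}\ \sum_{\bl}R_\gamma(\bl).
\]
For a minimizing flow there is a possibly random policy that solves all the disclosure problems and has the following property. For each $\varepsilon\in(0,1)$, following it with probability $1-\varepsilon$ and the null policy otherwise is part of a feasible mechanism with payoff $(1-\varepsilon)\OPT(\mu)$.
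\end{theorem}

\begin{proof}
Consider the linear program whose variables are a distribution over the finitely many deterministic policies at each $\bl$, and a number $U(e)\ge0$ for each node. The probabilities $q$ are linear in these distributions. The constraints are (S) and (C), written by means of \eqref{eq:u}. The objective is surplus minus rents,
\[
\sum_{\bl}\mu(\bl)\,\E\Bigl[w^{\check\ell}(x)+\sum_iv_i(x,t(e_i))\Bigr]-\sum_{e=(i,\bl,\omega)}\mu(\bl)F_i(t(e))\,U(e).
\]
The program is bounded, and the null policy with $U=0$ is a solution of its constraints. By Theorem~\ref{thm:rev}, its value is at least $\OPT(\mu)$.

Conversely, take an optimal solution, mix its policy with the null policy, and multiply $U$ by $1-\varepsilon$. Since $\varnothing$ has value zero, the objective and both sides of every constraint are multiplied by $1-\varepsilon$. Now every $A_e$ has positive probability. Charge an agent who ends at $e$ the amount
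\[
p_i=v_i(x,t(e))-U(e)/\Pr(A_e).
\]
This delivers $U(e)$ and satisfies ex-post participation. Condition (P) holds because the null policy generates every path of levels from $\ell_i$ to $b$ at the profiles with pooled level $b$. So the value of the program is $\OPT(\mu)$.

Attach a multiplier $\gamma_c\ge0$ to each constraint. In the Lagrangian, the coefficient of $U(e)$ is the left side of \eqref{eq:flow} minus the right side. The supremum over $U\ge0$ is therefore finite exactly when $\gamma$ is a flow, and it is then attained at $U=0$. Since $F_i(t(e))q(x;e)$ is the probability of node $e$ and outcome $x$, the remaining terms are the sum of the objectives of the disclosure problems. Strong duality gives the formula. It also shows that an optimal solution maximizes the Lagrangian at a minimizing flow.
\end{proof}

\section{Optimal Auctions}\label{sec:auction}

In this section the environment is \emph{linear}: $X\subset[0,1]^n$, $\varnothing=0$, and $v_i(x,t_i)=\theta_i(t_i)x_i$. Values may be negative. This covers auctions with arbitrary feasibility constraints, procurement, public projects, and intermediated trade.

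We first recall ironing. Take a finite set of types whose values $\theta^1<\dots<\theta^J$ have probabilities $f_1,\dots,f_J$. Let $G_j=f_j+\dots+f_J$ and $G_{J+1}=0$. Let $\bar R$ be the least concave function on $[0,1]$ lying above $(0,0)$ and the points $(G_j,\theta^jG_j)$. The \emph{ironed virtual value} of a type with value $\theta^j$ is
\[
\psi_j=\bigl[\bar R(G_j)-\bar R(G_{j+1})\bigr]/f_j ,
\]
which is nondecreasing in $j$. Call a pair $(Q,P)$ with $Q\ge0$ \emph{incentive feasible} if $\theta(t)Q(t)-P(t)\ge\max\{0,\theta(t)Q(t')-P(t')\}$ for all types $t,t'$.

\begin{lemma}[Myerson 1981; Elkind 2007]\label{lem:my}
\emph{(a)} If $(Q,P)$ is incentive feasible, then $\E P\le\E[\psi Q]$.

\emph{(b)} If $Q\ge0$ is a nondecreasing function of $\psi$, there is $P$ such that $(Q,P)$ is incentive feasible and $\E P=\E[\psi Q]$. Moreover, $P(t)$ is $Q(t)$ times a weighted average of values not exceeding $\theta(t)$.
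\end{lemma}

\begin{proof}
Merge types of equal value by averaging. Put $Q_0=0$ and $\Delta_j=Q_j-Q_{j-1}$. Incentive feasibility gives $\Delta_j\ge0$ and $P_j\le\sum_{j'\le j}\theta^{j'}\Delta_{j'}$. Hence
\[
\E P\le\sum_j\theta^jG_j\Delta_j\le\sum_j\bar R(G_j)\Delta_j=\sum_jf_j\psi_jQ_j .
\]
For (b), set $P_j=\sum_{j'\le j}\theta^{j'}\Delta_{j'}$, which is incentive feasible. If $\Delta_j>0$, then $j=1$ or $\psi_j>\psi_{j-1}$. So $G_j$ is an endpoint or a kink of $\bar R$, and $\bar R(G_j)=\theta^jG_j$. Both inequalities are then equalities.
\end{proof}

For $t\in T_i^k$, let $\psi_i(t)$ be its ironed virtual value under the distribution $F_i$ on $T_i^k$. If $t$ elaborates $t^-$, let $\psi_i(t\mid t^-)$ be its ironed virtual value under $F_i(\cdot\mid t^-)$ on $T_i^k$.

We now define the dynamic program at pooled level $k$. In a \emph{state} $z=(z_1,\dots,z_n)$, each agent is either \emph{open}, with $z_i$ a type of a level strictly below $k$, or \emph{closed}, with $z_i$ a real number called his \emph{score}. If all agents are closed, let
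\[
V^k(z)=\max_{x\in X^k}\Bigl\{w^k(x)+\sum_iz_ix_i\Bigr\}.
\]
Otherwise let
\begin{equation}\label{eq:bellman}
V^k(z)=\max_{i\text{ open},\ \lambda(z_i)\tl b\tle k}\ \sum_{t\in T_i^b\text{ elaborating }z_i}F_i(t\mid z_i)\,V^k(z_i',z_{-i}),
\qquad
z_i'=\begin{cases}t&\text{if }b\tl k,\\ \psi_i(t\mid z_i)&\text{if }b=k.\end{cases}
\end{equation}
In the initial state $z^1$ at $\bl$, each non-expert is open with his initial type, and each expert is closed with score $\psi_i(t_i)$. Define
\[
R^*(\bl)=\E\,V^{\check\ell}(z^1).
\]

\begin{definition}
A set $D$ of awareness profiles is \emph{concealment-free} if, whenever $i$ is an expert at $\bl\in D$ and $a\tl\ell_i$, we have $(a,\bl_{-i})\notin D$.
\end{definition}

The set of all dispersed profiles is concealment-free, and so is every singleton. Another example is the set of possible profiles when the designer is fully aware and knows which agents are fully aware.

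\begin{theorem}\label{thm:main}
\emph{(a)} In a linear environment, every feasible mechanism has $\Pi(\bl)\le R^*(\bl)$ at every awareness profile.

\emph{(b)} If $D$ is concealment-free, then in every linear environment some feasible mechanism has $\Pi(\bl)=R^*(\bl)$ for all $\bl\in D$.

\emph{(c)} If $D$ is not concealment-free, then there is a linear environment on the same lattice in which no feasible mechanism does so.
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:rev} we may take a gradual elaboration mechanism. Fix $\bl$, let $k=\check\ell$, and let $s_i$ be the score computed from $i$'s record as in the dynamic program.

Group the nodes of $i$ at $\bl$ into classes that differ only in the last entry. Within a class put $Q(e)=\E[x_i\mathbf 1_{A_e}]$ and $P(e)=\E[p_i\mathbf 1_{A_e}]$. This pair is incentive feasible by (S) and participation. The weights $F_i(t(e))$ are proportional to the distribution that defines the score in this class. Applying Lemma~\ref{lem:my}(a) and summing over classes gives $\E p_i\le\E[s_ix_i]$. Therefore
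\[
\Pi(\bl)\le\E\Bigl[w^k(x)+\sum_is_ix_i\Bigr]\le\E\,V^k(s_1,\dots,s_n).
\]
The mediator's history depends on each agent's type only through his latest report. By independence, conditional on that history, the next report of an open agent $i$ has distribution $F_i(\cdot\mid z_i)$. By \eqref{eq:bellman}, $V^k$ evaluated at the current state is a supermartingale. Hence $\E V^k(s_1,\dots,s_n)\le\E V^k(z^1)=R^*(\bl)$.

(b) We define a gradual elaboration mechanism and verify the conditions of Theorem~\ref{thm:rev}(a).

\emph{Step 1: Reported profiles in $D$.} Fix a maximizer in the definition of $V^k$ at every state, and follow this policy. Let $Q_i(s;z_{-i})$ be the expectation of $x_i$ from the state $(s,z_{-i})$ onward, where $i$ is closed with score $s$. The plan used at score $s$ is also available at score $s'$, so
\begin{equation}\label{eq:sub}
V^k(s',z_{-i})\ge V^k(s,z_{-i})+(s'-s)\,Q_i(s;z_{-i}).
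\end{equation}
Adding the same inequality with $s$ and $s'$ exchanged shows that $Q_i$ is nondecreasing in $s$.

Let $z_{-i}$ be the state of the others when $i$ makes his last report. For an expert this is $z^1_{-i}$. Conditional on his earlier reports, $z_{-i}$ is independent of his last report. Apply Lemma~\ref{lem:my}(b) to the distribution of that report and to $Q_i(\cdot;z_{-i})$, obtaining $P_i$. Charge $p_i=x_iP_i/Q_i$, or zero if $Q_i=0$.

The unit price is at most the reported value, so participation holds ex post. Incentive feasibility holds for each $z_{-i}$, and averaging gives (S). Finally, $\E p_i=\E[s_ix_i]$ and the policy is optimal, so $\Pi(\bl)=R^*(\bl)$.

\emph{Step 2: Other reported profiles.} Call $i$ \emph{tempted} at $\bl$ if he is an expert there and $(a,\bl_{-i})\in D$ for some $a\tl\ell_i$. Since $D$ is concealment-free, nobody is tempted at a profile in $D$. At $\bl\notin D$, use the null policy, pay each tempted agent the bounty $B_i(\ell_i)$, and make no other transfers. Participation and (S) are immediate.

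\emph{Step 3: Concealment.} Let $i$ be an expert at $\bl$. If he is tempted, truth-telling gives him $B_i(\ell_i)$. An impersonation that leads to a profile in $D$ gives him at most $B_i(\ell_i)$, because his unit price is an average of values of types with levels at most $\ell_i$. One that leads outside $D$ gives him zero or a bounty $B_i(a)\le B_i(\ell_i)$.

If he is not tempted, then no $(a,\bl_{-i})$ with $a\tl\ell_i$ is in $D$, and he is not tempted at any of these profiles either. Every impersonation gives him zero, while truth-telling gives him at least zero. This proves (C).

\emph{Step 4: Plausibility.} Suppose that $i$ starts at level $a$ and eventually hears $b$. Choose $j\neq i$ among the agents. Consider the profile at which the designer has awareness $b$ and all agents have awareness $a$, and the profile obtained from it by raising $j$ to $b$. Agent $j$ is an expert at the second profile, so the two cannot both be in $D$. Both have pooled level $b$. At one that is outside $D$, the null policy leads $i$ along every path from $a$ to $b$ with positive probability. This proves (P).

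(c) Let $i$ be an expert at $\bl\in D$, let $k=\ell_i$, and let $\bl'=(a,\bl_{-i})\in D$ with $a\tl k$. There is one object, which only $i$ values. At every level he has two equally likely types, low and high, and projections preserve this label. The high type at level $k$ has value $3$. Every other type has value $1$. Then $R^*(\bl)=3/2$.

At $\bl'$ either the pooled level is below $k$, so that both types have value $1$, or $i$ is a non-expert whose initial type determines his value. In both cases $R^*(\bl')$ is the whole expected surplus. To attain it, the low type must receive the object at price $1$. At $\bl$ the high type can then secure a utility of $2$ by impersonating the low type. Hence $\Pi(\bl)\le2-\frac12\cdot2<R^*(\bl)$.
\end{proof}

When $D$ is the set of dispersed profiles, the mechanism in (b) uses no prior over awareness. Its behavior at pooled level $k$ refers only to objects of level at most $k$. An unaware designer can thus commit to it as an abstract rule, in the way that she commits to efficiency in Pram and Schipper (2025).

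\begin{corollary}
For every prior $\mu$ and every concealment-free $D$,
\[
0\ \le\ \sum_{\bl}\mu(\bl)R^*(\bl)-\OPT(\mu)\ \le\ (1-\mu(D))\Bigl(\max_{\bl}R^*(\bl)+\sum_i\max_kB_i(k)\Bigr).
\]
If $\mu(D)=1$, the mechanism of Theorem~\ref{thm:main}(b) is exactly optimal.
\end{corollary}

\begin{proof}
Outside $D$, that mechanism costs the designer at most the bounties.
\end{proof}

The upper bound does not come from being belief-free about awareness. Suppose that under $\mu$ the pooled level is always the greatest one, as with a fully aware seller. Suppose also that (E2) is required only of fully aware agents, and only on average over $\mu$. The proof of Theorem~\ref{thm:rev}(b) then gives (S) averaged over $\bl_{-i}$ with weights $\mu(\bl)$. The proof of Theorem~\ref{thm:main}(a), applied to the averaged pair $(Q,P)$, still bounds the expected payoff by $\sum_{\bl}\mu(\bl)R^*(\bl)$.

The next result shows that the designer may as well proceed in the smallest possible steps.

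\begin{proposition}\label{prop:cover}
The maximum in \eqref{eq:bellman} is attained at a level $b$ that covers $\lambda(z_i)$. In particular, suppose that $L$ is a chain. Then $R^*(\bl)$ is the expected maximal virtual surplus, with each non-expert's virtual value conditioned on his type at the level just below $\check\ell$.
\end{proposition}

\begin{proof}
Suppose that raising $i$ to $b$ is optimal, and let $a$ cover $\lambda(z_i)$ with $a\tl b$. We show that raising him to $a$ and then to $b$ is at least as good. If $b\tl k$, the resulting state has the same distribution.

If $b=k$, let $s=\psi_i(t\mid z_i)$ and $s'=\psi_i(t\mid r_a(t))$, and let $Q=Q_i(s;z_{-i})$. By Lemma~\ref{lem:my}(b) there is $P$ such that $(Q,P)$ is incentive feasible and $\E P=\E[sQ]$. The pair remains incentive feasible on each set of types with a common projection on $T_i^a$. So $\E P\le\E[s'Q]$ by Lemma~\ref{lem:my}(a). Taking expectations in \eqref{eq:sub} gives $\E V^k(s',z_{-i})\ge\E V^k(s,z_{-i})$.
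\end{proof}

\noindent\textbf{Example 1 (Continuation).} With one buyer, the expected positive part of the score is the revenue from the best posted price. Suppose that the earlier answers sum to $s$ and that the last contingency adds $H$ with probability $\alpha$. Revenue then falls short of expected value by $\min\{\alpha H,(1-\alpha)s\}$. Backward induction gives an expected shortfall of $5/16$ if the seller starts with contingency $1$, and $7/16$ if she starts with either of the others. So $47/16$ is optimal among all feasible mechanisms. The three fixed choices of a last contingency have shortfalls $10/16$, $7/16$, and $7/16$. The order of disclosure must therefore respond to the buyer's answers. \hfill$\Box$

\section{Efficient Implementation of Complex Projects}\label{sec:eff}

We return to general private values and ask how cheaply efficiency can be achieved. Truth-telling is \emph{conditionally dominant} if, at each information set $h$ on its path, it is optimal against all awareness profiles in $L(\lambda(h))^{n+1}$, all types, and all strategies of the others that lead to $h$. This is the solution concept of Pram and Schipper (2025). It makes no use of the distribution of types.

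For $a\tl k$, define the \emph{stake of the last step} by
\[
\delta_i(a,k)=\min_{a\tle b\tl k}\ \max\bigl\{|v_i(x,t)-v_i(x,t')|: x\in X^k,\ t,t'\in T_i^k,\ r_b(t)=r_b(t')\bigr\},
\]
and let $\pi_i(a,k)$ be a minimizing $b$. Let $\hgt(k)$ be the number of steps in a longest chain in $L(k)$. Let $W^k(\bm t)=\max_{x\in X^k}\{w^k(x)+\sum_jv_j(x,t_j)\}$.

\begin{definition}[Gradual Elaboration VCG Mechanism]
Let $k$ be the reported pooled level. The mediator takes the non-experts in turn. An agent who started at level $a$ is led along the reverse of the path
\[
k,\ \ \pi_i(a,k),\ \ \pi_i(a,\pi_i(a,k)),\ \ \dots,\ \ a .
\]
The outcome $x$ attains $W^k(\bm t)$ at the final reports $\bm t$. Let $S_i\subseteq T_i^k$ be the set of elaborations of $i$'s next-to-last report, or $S_i=T_i^k$ if he is an expert at the reported profile. He pays
\[
p_i=v_i(x,t_i)-\Bigl[W^k(\bm t)-\min_{t_i'\in S_i}W^k(t_i',\bm t_{-i})\Bigr]-\beta_i ,
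\]
where $\beta_i=2B_i(k)\hgt(k)$ for an expert and $\beta_i=0$ otherwise.
\end{definition}

\begin{theorem}\label{thm:vcg}
The gradual elaboration VCG mechanism is feasible, truth-telling is conditionally dominant, and the outcome is efficient at the pooled level at every awareness profile. In every truthful play, a non-expert obtains at most $\delta_i(\ell_i,\check\ell)$ and an expert at most $B_i(\check\ell)(1+2\hgt(\check\ell))$.
\end{theorem}

\begin{proof}
A truthful agent obtains the bracketed term plus $\beta_i$. The bracketed term is nonnegative and at most $\max_{x\in X^k,\,t_i'\in S_i}|v_i(x,t_i)-v_i(x,t_i')|$. This gives participation and the two bounds. The part of a path from $a$ up to an intermediate level $b$ is the entire path used at pooled level $b$. This gives (P).

Consider an agent on the truthful path with awareness $k$ and perceived type $t_i^*$. At every profile he can conceive, a report at level $k$ is his last, and the reported pooled level is then $k$. Announcements depend only on the levels of the first reports. Hence his choice among reports at level $k$ affects neither the others' reports, nor $S_i$, nor $\beta_i$. Up to terms that he does not affect, his utility is
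\[
v_i(x,t_i^*)+w^k(x)+\sum_{j\ne i}v_j(x,t_j),
\]
which the truthful report maximizes.

The only other deviation is to start at a level $a\tl k$. Whatever happens next, his true and reported valuations of the outcome differ by at most $B_i(k)$. The bracketed term is at most $B_i(k)$. His bounty is at most $2B_i(a)\hgt(a)\le2B_i(k)(\hgt(k)-1)$. The total is at most $2B_i(k)\hgt(k)$, which truth-telling guarantees.
\end{proof}

Now consider a project with $m$ contingencies. Let $L$ be the lattice of subsets of $\{1,\dots,m\}$. A type at level $k$ lists a function $y_{ig}:X\to[-1,1]$ for each $g\in k$, and $v_i(x,t_i)=\sum_{g\in k}y_{ig}(x)$. Each agent is aware of each contingency independently with probability $\rho\in(0,1)$. The designer's awareness is arbitrary.

\begin{corollary}\label{cor:complex}
In the gradual elaboration VCG mechanism, the designer's expected payoff is at least
\[
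\E\,W^{\check\ell}(\bm t)-n\Bigl(2+6m^2\bigl(1-\rho(1-\rho)\bigr)^m\Bigr).
\]
\end{corollary}

\begin{proof}
Here $\delta_i\le2$, $B_i\le2m$, and $\hgt\le m$. So an expert obtains at most $6m^2$. If $i$ is an expert, then $\ell_j\subseteq\ell_i$ for a fixed agent $j\ne i$. This event has probability $(1-\rho(1-\rho))^m$.
\end{proof}

No feasible mechanism earns more than $\E W^{\check\ell}(\bm t)$. For complex projects, the efficient mechanism is thus optimal up to a constant per agent.

To see what gradual disclosure contributes, consider bilateral trade through a designer who has no awareness and no stake. Each contingency adds $0$ or $1$ to the buyer's value and $0$ or $1$ to the seller's cost, according to independent fair coins. Let $Y$ and $Z$ be the value and the cost at the pooled level, and let $\Gamma_m=\E(Y-Z)^+$ be the expected gains from trade. The difference $Y-Z$ is a sum of $m$ independent, identically distributed, bounded terms with mean zero and variance $\rho(2-\rho)/2$. By the central limit theorem,
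\[
\Gamma_m\sim\sqrt{m\rho(2-\rho)/(4\pi)}.
\]

\begin{proposition}\label{prop:trade}
As $m\to\infty$, the gradual elaboration VCG mechanism implements efficient trade with an expected surplus for the designer of at least $\Gamma_m-4-o(1)$. Every feasible efficient mechanism that surprises each agent at most once has an expected deficit of at least $\Gamma_m-1-o(1)$.
\end{proposition}

\begin{proof}
The first claim is Corollary~\ref{cor:complex}. For the second, Theorem~\ref{thm:rev} allows us to take a gradual elaboration mechanism whose records have at most two entries.

Fix the awareness profile. Let $\underline Y$ be the buyer's initially perceived value. Given his initial type, his final value ranges over consecutive integers starting at $\underline Y$. By efficiency, a type with value $j$ trades with probability at least $\Pr(Z<j)$. By (S), the type with value $j+1$ obtains at least this much more than the type with value $j$. With participation, the buyer's expected utility is therefore at least
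\[
\E\sum_{j=\underline Y}^{Y-1}\mathbf 1\{Z<j\}=\E\bigl[(Y-Z-1)^+-(\underline Y-Z-1)^+\bigr].
\]
Now average over awareness profiles. The first term is $\Gamma_m-\Pr(Y>Z)\ge\Gamma_m-\frac12$. The variable $\underline Y-Z$ is a sum of $m$ independent terms in $[-1,1]$ with mean $-\rho(1-\rho)/2$. By Hoeffding's inequality, the second term is $o(1)$.

The same argument applies to the seller, with $\overline Z$ the highest cost compatible with his initial type. The terms of $Y-\overline Z$ also have mean $-\rho(1-\rho)/2$. Each agent thus obtains at least $\Gamma_m-\frac12-o(1)$, while the total surplus is $\Gamma_m$.
\end{proof}

Truthful play of a dynamic direct elaboration mechanism surprises each agent at most once. With ex-post participation, such mechanisms therefore need a subsidy of the size of the gains from trade, as in the classical problem. The same awareness, disclosed gradually, lets the designer keep almost all of those gains.

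\section{Discussion}\label{sec:disc}

Our results rest on the defining feature of the model: an agent does not anticipate being surprised, however often this has happened. An agent who is aware of his unawareness would suspect that his early answers will be used against him and might shade them. We do not treat that case.

We require that all awareness eventually reach all agents. Li and Schipper (2024) show that a seller may prefer to leave bidders unaware. Our mechanisms are optimal among those that delay disclosure but never omit it. Proposition~\ref{prop:trade} shows that a stricter rule, requiring all contingencies to be disclosed together, has large effects. It protects the agents' rents and brings back the deficit.

As is common with partial implementation, some incentives are weak. In Theorem~\ref{thm:main}(b), for example, an agent at an intermediate step may expect the null outcome whatever he reports. Since (S) and (C) are linear, mixing in with small probability a mechanism that satisfies some of them strictly makes those constraints strict at small cost. This cannot help with reports that leave the agent's perceived valuation unchanged.

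Finally, our solution is explicit when the prior is supported on a concealment-free set, and it has an explicit error bound when the prior is close to such a set. For other priors, Theorem~\ref{thm:dual} is exact but involves a minimization over flows, which can be very large. Theorem~\ref{thm:main}(c) shows that the concealment constraints can then bind. Finding the minimizing flow in closed form when experts are common and can hide remains open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Cai, Y., N. Devanur, and S. M. Weinberg (2016): ``A duality based unified approach to Bayesian mechanism design,'' \emph{Proceedings of STOC}.

Eliaz, K., and R. Spiegler (2006): ``Contracting with diversely naive agents,'' \emph{Review of Economic Studies}, 73.

Elkind, E. (2007): ``Designing and learning optimal finite support auctions,'' \emph{Proceedings of SODA}.

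Es\H{o}, P., and B. Szentes (2007): ``Optimal information disclosure in auctions and the handicap auction,'' \emph{Review of Economic Studies}, 74.

Francetich, A., and B. C. Schipper (2024): ``Rationalizable screening and disclosure under unawareness,'' working paper.

Groves, T. (1973): ``Incentives in teams,'' \emph{Econometrica}, 41.

Heifetz, A., M. Meier, and B. C. Schipper (2006): ``Interactive unawareness,'' \emph{Journal of Economic Theory}, 130.

Heifetz, A., M. Meier, and B. C. Schipper (2013): ``Dynamic unawareness and rationalizable behavior,'' \emph{Games and Economic Behavior}, 81.

Herweg, F., and K. M. Schmidt (2020): ``Procurement with unforeseen contingencies,'' \emph{Management Science}, 66.

Kr\"ahmer, D., and R. Strausz (2015): ``Optimal sales contracts with withdrawal rights,'' \emph{Review of Economic Studies}, 82.

Li, Y. X., and B. C. Schipper (2024): ``Raising bidders' awareness in second-price auctions,'' arXiv:2412.12676.

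Makowski, L., and C. Mezzetti (1994): ``Bayesian and weakly robust first best mechanisms: Characterizations,'' \emph{Journal of Economic Theory}, 64.

Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6.

Myerson, R. B. (1986): ``Multistage games with communication,'' \emph{Econometrica}, 54.

Myerson, R. B., and M. A. Satterthwaite (1983): ``Efficient mechanisms for bilateral trading,'' \emph{Journal of Economic Theory}, 29.

Piermont, E. (2023): ``Iterated revelation: How to incentivize experts to reveal novel actions,'' arXiv:2304.05142.

Pram, K., and B. C. Schipper (2025): ``Efficient mechanisms under unawareness,'' arXiv:2504.04382.

Severinov, S., and R. Deneckere (2006): ``Screening when some agents are nonstrategic: Does a monopoly need to exclude?'' \emph{RAND Journal of Economics}, 37.

\endgroup
\end{document}
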